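\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\even}{\mathbf{1}_{\{K\text{ even}\}}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}}

\title{A short proof of monotonicity for random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hollom, Lichev, Mond, Portier and Wang proved that $G(n,d_1)$ can be coupled to lie inside $G(n,d_2)$ with high probability whenever $n$ is even, $3\le d_1\le n^{1/7}/\log n$ and $d_1\le d_2=\omega(1)$. We give a short proof of this theorem. Like theirs, it uses an earlier result of Gao to reduce to small $d_2$. The rest of their argument is replaced by one second moment computation in the configuration model, which treats bounded and growing $d_1$ together and needs no contiguity. The same computation proves the sprinkling conjecture of Isaev, McKay, Southwell and Zhukovskii for $d_2=o(n^{1/5})$.
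\end{abstract}

\maketitle

\section{Introduction}

A binomial random graph can be turned into a denser one by \emph{sprinkling} independent edges on top of it. For the uniformly random $d$-regular graph $G(n,d)$, whose edges are dependent, it is much less clear how to pass from one density to another. One route goes through the binomial model. The sandwich conjecture of Kim and Vu~\cite{KV04} places $G(n,d)$ between two binomial random graphs of nearly equal density when $d=\omega(\log n)$. It was proved for $\min\{d,n-d\}=\omega((\log n)^4)$ by Gao, Isaev and McKay~\cite{GIM20}, and in full by Behague, Il'kovi\v{c} and Montgomery~\cite{BIM25}. This route cannot compare two degrees that are both small, or very close to each other. Such degrees are nevertheless expected to be comparable.

\begin{conjecture}[Gao, Isaev and McKay~\cite{GIM22}]\label{conj:mono}
Let $1\le d_1\le d_2\le n-1$ with $d_1n$ and $d_2n$ even, and suppose that $(d_1,d_2)$ is neither $(1,2)$ nor $(n-3,n-2)$. Then $G(n,d_1)$ and $G(n,d_2)$ can be coupled so that the first is a subgraph of the second with probability $1-o(1)$.
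\end{conjecture}

For even $n$, Gao~\cite{Gao23} proved this when $d_1=\omega((\log n)^7)$ and $d_1=O(n^{1/7}/\log n)$. Hollom, Lichev, Mond, Portier and Wang~\cite{HLMPW25} then reached bounded and slowly growing $d_1$. Our purpose is to give a simpler proof of their result.

\begin{theorem}[Theorem~1.2 in~\cite{HLMPW25}]\label{thm:main}
Let $n$ be even, let $3\le d_1\le n^{1/7}/\log n$ and $d_1\le d_2\le n-1$, and suppose that $d_2=\omega(1)$. Then $G_1\sim G(n,d_1)$ and $G_2\sim G(n,d_2)$ can be coupled so that $\Prob(G_1\subseteq G_2)=1-o(1)$.
\end{theorem}

We deduce Theorem~\ref{thm:main} from a form of sprinkling. Write $G(n,a)\oplus G(n,b)$ for the union of independent copies of $G(n,a)$ and $G(n,b)$, conditioned on having no edge in common.

\begin{conjecture}[Isaev, McKay, Southwell and Zhukovskii~\cite{IMSZ}]\label{conj:sprinkle}
Let $1\le d_1<d_2\le n-1$ with $d_1n$ and $d_2n$ even and $d_2=\omega(1)$. Then the total variation distance between $G(n,d_1)\oplus G(n,d_2-d_1)$ and $G(n,d_2)$ tends to $0$.
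\end{conjecture}

For sparse graphs, the following is known.
\begin{itemize}
\item The conjecture holds when $d_1=1$ and $d_2=o(n^{1/3})$, see~\cite{IMSZ}.
\item For even $n$ and $d_2=O(n^{1/10})$, all choices of $d_1$ with $\min\{d_1,d_2-d_1\}=\omega(1)$ give asymptotically the same distribution, see~\cite[Theorem~1.4]{HLMPW25}.
\end{itemize}
Our argument identifies this distribution as $G(n,d_2)$. It applies to every $d_1$ and to both parities of $n$.

\begin{theorem}\label{thm:sprinkle}
Conjecture~\ref{conj:sprinkle} holds whenever $d_2=o(n^{1/5})$.
\end{theorem}

\heading{Outline of the main ideas.}
The proof in~\cite{HLMPW25} raises the degree by one perfect matching at a time, so the errors of the steps must be summable. To achieve this, it combines Gao's fine moment estimates for perfect matchings with the first four moments of the triangle count. Bounded $d_1$ requires a second argument, based on the contiguity theorems given by small subgraph conditioning (see~\cite{Wor99}) and on an iterated coupling of isomorphism classes. Gao, Isaev and P\'erez-Gim\'enez~\cite{GIP25} obtained an embedding of the latter kind by rejection sampling, again starting from contiguity.

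We instead raise the degree in a bounded number of large steps, so that any error $o(1)$ is affordable. As observed in~\cite[Lemma~1.5]{IMSZ}, a step from degree $a$ or $d-a$ to degree $d$ amounts to concentration of the number of $a$-factors of $G(n,d)$. In the configuration model, the second moment of this number is an expectation over the overlap of two factors, and the overlap is a sum of $n$ independent hypergeometric variables. We evaluate this expectation by the central limit theorem. Since several steps are allowed, we may assume that $a\le d/4$, and then the Chernoff bound supplies the uniform integrability needed to pass to the limit. An elementary switching lemma accounts for the conditioning on simplicity.

The closest earlier computation is that of Adler and Haber~\cite{AH26}. They determined this second moment for \emph{fixed} $a$ and $d$, extending work of Bollob\'as and McKay~\cite{BM86} on perfect matchings. The reduction to the overlap, the ratio $R$ in~\eqref{eq:second} and its Stirling estimate appear in their Section~4, where the expectation is evaluated using real-rootedness, exponential tilting and a local limit theorem. Fixed degrees do not suffice for Theorem~\ref{thm:main}. We need estimates that hold as $d$ grows, when the probability of simplicity is only of order $\e^{-d^2/4}$.

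Apart from textbook probability, the only result we quote is Gao's coupling theorem mentioned above. It serves, as in~\cite{HLMPW25}, to pass from moderate to large $d_2$.

\heading{Organisation of the paper.}
Section~\ref{sec:prelims} contains the quoted results and the switching lemma. The second moment is computed in Section~\ref{sec:technical}. Theorems~\ref{thm:sprinkle} and~\ref{thm:main} are deduced in Sections~\ref{sec:sprinkle} and~\ref{sec:main}, and Section~\ref{sec:conclusion} records an extension to odd $n$.

\section{Notation and preliminaries}\label{sec:prelims}

\subsection{Notation and terminology}
All graphs have vertex set $[n]=\{1,\dots,n\}$. An \emph{$a$-factor} is an $a$-regular spanning subgraph. Limits are taken as $n\to\infty$, and \emph{whp} means with probability $1-o(1)$. When a proof splits into cases that depend on $n$, we treat the corresponding subsequences separately.

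\heading{Distributions and couplings.}
Let $\mu_d$ be the distribution of $G(n,d)$. For distributions $\eta$ and $\eta'$ on graphs, $\eta\oplus\eta'$ is the distribution of the union of independent samples from $\eta$ and $\eta'$, conditioned on being edge-disjoint. This operation is commutative and associative, because an iterated sum conditions all the samples on being pairwise edge-disjoint.

We write $\eta\approx\eta'$ if the total variation distance $\dtv(\eta,\eta')=\frac12\sum_G|\eta(G)-\eta'(G)|$ tends to $0$. Equivalently, samples from $\eta$ and $\eta'$ can be coupled to agree whp. Two couplings with a common marginal can be composed, by sampling the common variable first and then the other two from their conditional distributions.

\heading{Pairings.}
We use the configuration model of Bollob\'as~\cite{Bol80}. Take $n$ disjoint \emph{cells} of \emph{points}, indexed by $[n]$. A \emph{pairing} $P$ is a perfect matching of the points. Contracting the cells gives a multigraph $G(P)$, and we call $P$ \emph{simple} if $G(P)$ is simple. When all cells have size $d$, each $d$-regular graph comes from exactly $(d!)^n$ pairings. A pairing \emph{respects} a colouring of the points if all its pairs are monochromatic.

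Let $M(m)$ be the number of perfect matchings of $m$ points, so that $M(m)=0$ for odd $m$. By Stirling's formula, for even $m\ge0$ (with $0^0=1$),
\begin{equation}\label{eq:stirling}
M(m)=\kappa_m(m/\e)^{m/2},\qquad\text{where }\kappa_m>0\text{ and }\kappa_m\to\sqrt2\text{ as }m\to\infty.
\end{equation}

\subsection{Preliminary results}

\subsubsection{Results from the literature}
We quote two results.

\begin{theorem}[Theorem~6 in~\cite{Gao23}]\label{thm:gao}
The conclusion of Conjecture~\ref{conj:mono} holds if $n$ is even, $d_1=\omega((\log n)^7)$, $d_1=O(n^{1/7}/\log n)$ and $d_1\le d_2\le n-1$.
\end{theorem}

The second is Hoeffding's comparison of sampling with and without replacement.

\begin{lemma}[see Theorem~4 in~\cite{Hoe63}]\label{lem:hoeffding}
Suppose that a proportion $p$ of the elements of a finite set are marked, and let $X$ count the marked elements in a uniformly random subset of size $a$. Then $\E[\e^{hX}]\le(1-p+p\e^h)^a$ for every real $h$.
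\end{lemma}

\subsubsection{The probability of simplicity}
For one colour, the next lemma is a form of McKay's enumeration formula~\cite[Theorem~4.6]{McK85}; see~\cite{HM23,KVV26} for related work with several colours. We exclude loops and multiple edges one location at a time, in the spirit of Lu and Sz\'ekely~\cite{LS09}, using a switching of the kind introduced by McKay and Wormald~\cite{MW91}. We write $\langle g,g'\rangle=\sum_{v\in[n]}g(v)g'(v)$.

\begin{lemma}\label{lem:simple}
Suppose that every cell has at most $d$ points and that the points are coloured with $c\le4$ colours. Let $g_i(v)$ be the number of points of colour $i$ in cell $v$. Assume that each $m_i=\sum_vg_i(v)$ is even and at least $m$, where $d^4=o(m)$. Let $F$ be a graph of maximum degree at most $d$, and let $P$ be a uniformly random pairing respecting the colouring. Then $G(P)$ is simple and edge-disjoint from $F$ with probability
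\[
\exp\bigg(\frac c4-\frac14\sum_{i,j=1}^c\frac{\langle g_i,g_j\rangle^2}{m_im_j}-\sum_{i=1}^c\sum_{uv\in E(F)}\frac{g_i(u)g_i(v)}{m_i}+O\Big(\frac{d^4}m\Big)\bigg),
\]
where the implicit constant is absolute.
\end{lemma}

\begin{proof}
Put $\eps=d^2/m$. For $u\le v$, let $X_{uv}$ count the pairs of $P$ joining cell $u$ to cell $v$. Set $k_{uv}=1$ if $u=v$ or $uv\in E(F)$, and $k_{uv}=2$ otherwise. We impose the conditions $X_{uv}<k_{uv}$ one at a time, starting with all those for which $u=v$. Fix $u\le v$, and let $A$ be the event that all conditions preceding the one at $uv$ hold.

Let $C\cup\{xy\}$, with $xy\notin C$, consist of at most three disjoint monochromatic pairs joining $u$ to $v$, and let $i$ be the colour of $xy$. We show that
\begin{equation}\label{eq:onepair}
\Prob(xy\in P\mid A,\ C\subseteq P)=(1+O(\eps))/m_i.
\end{equation}
Among the pairings in $A$ that contain $C$, consider the switchings
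\[
\{xy,\ z_1z_2,\ z_3z_4\}\longleftrightarrow\{xz_1,\ z_2z_3,\ z_4y\},
\]
where $z_1,\dots,z_4$ have colour $i$. Call two pairs of $P$ \emph{close} if they meet cells that are equal, or adjacent in $F\cup G(P)$. Each pair is close to $O(d^2)$ pairs, and the pairs of $C$ are close to the pair containing $x$.
\begin{itemize}
\item If $xy\in P$, there are at most $m_i^2$ choices of $(z_1,\dots,z_4)$. A choice is valid if no two of the three old pairs are close: the new pairs then give three distinct non-loop edges outside $F\cup G(P)$. So there are $(1-O(\eps))m_i^2$ switchings.
\item If $xy\notin P$, then $z_1$ and $z_4$ are determined, and there are at most $m_i$ choices of $(z_2,z_3)$. A choice is valid if $z_2z_3$ is close to neither $xz_1$ nor $z_4y$. Indeed, $A$ does not restrict $X_{uv}$, and $z_1z_2$ and $z_3z_4$ give non-loop edges outside $F\cup G(P)$. These two edges can be parallel only if $z_2z_3$ is a loop, and in that case $A$ does not yet forbid any parallel edges. So there are $(1-O(\eps))m_i$ switchings.
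\end{itemize}
Double counting gives~\eqref{eq:onepair}. The same estimate holds without conditioning on $A$. By the chain rule, conditioning on $A$ therefore changes $\E\binom{X_{uv}}r$ by a factor $1+O(\eps)$ for each $r\le3$.

Write $X=X_{uv}$, $k=k_{uv}$ and $\lambda_{uv}=\E\binom Xk$. At most $d^2$ possible pairs join $u$ to $v$, so $\lambda_{uv}=O(\eps)$ and $\E\binom X{k+1}=O(\eps\lambda_{uv})$. The Bonferroni inequalities $\binom Xk-k\binom X{k+1}\le\mathbf 1_{\{X\ge k\}}\le\binom Xk$ now give
\[
\Prob(X<k\mid A)=1-(1+O(\eps))\lambda_{uv}=\exp\big(-(1+O(\eps))\lambda_{uv}\big).
\]
In particular, every event $A$ has positive probability, by induction. Multiplying over all $u\le v$, we find that the required probability is $\exp(-(1+O(\eps))\lambda)$, where $\lambda=\sum_{u\le v}\lambda_{uv}$.

It remains to compute $\lambda$. Cell $v$ contains $h_{ij}(v)=g_i(v)(g_j(v)-\delta_{ij})$ ordered pairs of distinct points with colours $i$ and $j$. Put $H_{ij}=\sum_vh_{ij}(v)=\langle g_i,g_j\rangle-\delta_{ij}m_i$, and note that $H_{ij}\le d\min\{m_i,m_j\}$. Counting edges of $F$, loops and double edges, we see that up to a factor $1+O(1/m)$ the number $\lambda$ equals
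\[
\sum_i\sum_{uv\in E(F)}\frac{g_i(u)g_i(v)}{m_i}+\sum_i\frac{H_{ii}}{2m_i}+\sum_{i,j}\ \sum_{\substack{(u,v)\in[n]^2\\u\ne v,\ uv\notin E(F)}}\frac{h_{ij}(u)h_{ij}(v)}{4m_im_j}.
\]
Each of the three terms is $O(d^2)$, so $\eps\lambda=O(d^4/m)$. Extending the last sum to all $(u,v)\in[n]^2$ adds at most $\sum_{i,j}H_{ij}(d+1)d^2/(m_im_j)=O(d^4/m)$. The last two terms then become
\[
\sum_i\frac{H_{ii}}{2m_i}+\sum_{i,j}\frac{H_{ij}^2}{4m_im_j}=\frac14\sum_{i,j}\frac{\langle g_i,g_j\rangle^2}{m_im_j}-\frac c4.\qedhere
\]
\end{proof}

Taking one colour and cells of size $b$ gives the following case of McKay's formula.

\begin{corollary}\label{cor:avoid}
Let $a,b\ge1$ with $an$ and $bn$ even and $a+b=o(n^{1/4})$. Uniformly over all $a$-regular graphs $F$, a sample from $\mu_b$ is edge-disjoint from $F$ with probability $(1+o(1))\e^{-ab/2}$.
\end{corollary}

\section{Main technical result: removing a whole factor at once}\label{sec:technical}

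\begin{proposition}\label{prop:factors}
Let $d=\omega(1)$, $d=o(n^{1/5})$ and $1\le a\le d/4$, with $an$ and $dn$ even. Then the number $Y$ of $a$-factors of $G(n,d)$ satisfies $\E[Y^2]=(1+o(1))\E[Y]^2$.
\end{proposition}

\begin{corollary}\label{cor:step}
Under the same assumptions, $\mu_{d-a}\oplus\mu_a\approx\mu_d$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:step} assuming Proposition~\ref{prop:factors}]
The density of $\mu_{d-a}\oplus\mu_a$ with respect to $\mu_d$ is $Y/\E[Y]$. By the Cauchy--Schwarz inequality,
\[
2\dtv(\mu_{d-a}\oplus\mu_a,\mu_d)=\E\bigg|\frac Y{\E[Y]}-1\bigg|\le\bigg(\frac{\E[Y^2]}{\E[Y]^2}-1\bigg)^{1/2}=o(1).\qedhere
\]
\end{proof}

We turn to the proposition. Take $n$ cells of size $d$, and set $N=dn$, $p=a/d$ and $q=1-p$, so that $1/d\le p\le1/4$. Let $\mathcal S$ be the family of sets of points that meet every cell in exactly $a$ points. For a simple pairing $P$, the $a$-factors of $G(P)$ correspond to the sets $S\in\mathcal S$ such that $P$ respects the colouring $(S,S^c)$. Ordered pairs of $a$-factors correspond to the pairs $(S,T)\in\mathcal S^2$ such that $P$ respects the colouring
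\[
\big(S\cap T,\ S\setminus T,\ T\setminus S,\ (S\cup T)^c\big).
\]
Write $K=|S\cap T|$ and $\Delta=K-p^2N$. The four colour classes have sizes $m_i=\bar m_i+\sigma_i\Delta$, where
\[
(\bar m_1,\dots,\bar m_4)=(p^2N,\,pqN,\,pqN,\,q^2N)\qquad\text{and}\qquad(\sigma_1,\dots,\sigma_4)=(1,-1,-1,1).
\]
Since $|S|$, $|T|$ and $N$ are even, all four sizes have the parity of $K$.

Let $s_1$ be the probability that a uniformly random pairing is simple. Let $s_2$ and $s_4=s_4(S,T)$ be the corresponding probabilities for pairings respecting the above colourings with two and four colours, with $s_4=0$ for odd $K$. By symmetry, $s_2$ does not depend on $S$. Then
\[
\E[Y]=|\mathcal S|\,\frac{M(pN)M(qN)s_2}{M(N)s_1}\qquad\text{and}\qquad\E[Y^2]=\sum_{S,T\in\mathcal S}\frac{s_4\prod_iM(m_i)}{M(N)s_1}.
\]
From now on, let $S$ and $T$ be independent and uniform in $\mathcal S$. Dividing, we obtain
\begin{equation}\label{eq:second}
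\frac{\E[Y^2]}{\E[Y]^2}=\E[RQ],\qquad\text{where}\qquad R=\frac{M(N)\prod_iM(m_i)}{M(pN)^2M(qN)^2}\quad\text{and}\quad Q=\frac{s_1s_4}{s_2^2}.
\end{equation}

Let $K_v$ be the number of points of $S\cap T$ in cell $v$, and define
\[
L=\sum_{i=1}^4m_i\log\frac{m_i}{\bar m_i},\qquad V=\sum_{v=1}^n\Big(K_v-\frac Kn\Big)^2.
\]
Call $(S,T)$ \emph{balanced} if $|\Delta|\le p^2N/2$. In that case every $m_i$ is at least $p^2N/2\ge n/(2d)$, and we set $\theta=V\sum_i1/m_i$.

\begin{claim}\label{cl:formula}
We always have $R=O(\e^{L/2})$ and $Q=O(\e^{d^2})$. Uniformly over balanced $(S,T)$ with $K$ even,
\[
R=(\sqrt2+o(1))\,\e^{L/2}\qquad\text{and}\qquad Q=(1+o(1))\,\e^{(1-\theta^2)/4}.
\]
\end{claim}

\begin{proof}
Both statements about $R$ follow from~\eqref{eq:stirling} and the identity
\[
\sum_im_i\log\bar m_i=2pN\log(pN)+2qN\log(qN)-N\log N.
\]
Lemma~\ref{lem:simple}, with $F$ empty, gives $s_c=\exp((c-d^2)/4+o(1))$ for $c\in\{1,2\}$. As $s_4\le1$, this yields $Q=O(\e^{d^2})$. For the colouring with four colours, $g_i(v)=m_i/n+\sigma_i(K_v-K/n)$, so $\langle g_i,g_j\rangle=m_im_j/n+\sigma_i\sigma_jV$. Since $\sum_im_i=dn$ and $\sum_i\sigma_i=0$, in the balanced case we get
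\[
\sum_{i,j}\frac{\langle g_i,g_j\rangle^2}{m_im_j}=d^2+\theta^2.
\]
Lemma~\ref{lem:simple} with $m=n/(2d)$ now gives $s_4=\exp((4-d^2-\theta^2)/4+O(d^5/n))$ for even $K$, and the formula for $Q$ follows.
\end{proof}

\begin{claim}\label{cl:limit}
The variable $RQ$ converges in distribution to $\sqrt2\,B\,\e^{W^2/4}$, where $B$ is uniform on $\{0,1\}$ and $W$ is an independent standard normal variable.
\end{claim}

\begin{proof}
The $K_v$ are independent hypergeometric variables with values in $[0,a]$, mean $p^2d$ and variance $p^2q^2d^2/(d-1)$. Set
\[
\xi_v=\frac{K_v-p^2d}{pq\sqrt N}\qquad\text{and}\qquad Z=\sum_v\xi_v=\frac\Delta{pq\sqrt N}.
\]
Then $|\xi_v|\le2\sqrt{d/n}=o(d^{-2})$ and $\sum_v\E[\xi_v^2]=d/(d-1)\to1$. By Lindeberg's central limit theorem, $Z$ converges in distribution to $W$. Also, $\sum_v\xi_v^2\to1$ in probability, as its variance is at most $\sum_v\E[\xi_v^4]=o(1)$.

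We have $|\Delta|/\bar m_i\le|Z|\sqrt{d/n}$, so $m_i/\bar m_i\to1$ in probability, and $(S,T)$ is balanced whp. Note that $\sum_i1/\bar m_i=1/(p^2q^2N)$. Expanding $L$ to second order in $\Delta$, where the linear terms cancel, we find that whp
\[
L=(1+o(1))\frac{\Delta^2}2\sum_i\frac1{\bar m_i}=(1+o(1))\frac{Z^2}2,
\qquad\text{and also}\qquad
\theta=(1+o(1))\Big(\sum_v\xi_v^2-\frac{Z^2}n\Big)=1+o(1).
\]
Since $Z$ is bounded in probability, Claim~\ref{cl:formula} shows that $RQ-\sqrt2\,\even\,\e^{Z^2/4}\to0$ in probability.

It remains to deal with the parity of $K$. Fix $S$ and a cell $v$. For every choice of $T$ in this cell, some exchange of one chosen point for one unchosen point changes the parity of $K_v$. Each choice arises in this way from at most $a(d-a)\le d^2/4$ others. Hence each parity of $K_v$ has probability at least $1/(1+d^2/4)\ge d^{-2}$. For fixed real $t$, it follows that
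\[
\big|\E[(-1)^K\e^{\mathrm itZ}]\big|=\big|\E[(-1)^{K_1}\e^{\mathrm it\xi_1}]\big|^n\le\big(1-2d^{-2}+o(d^{-2})\big)^n\to0.
\]
Thus $\E[\even\e^{\mathrm itZ}]\to\frac12\e^{-t^2/2}$, and likewise for odd $K$. So $(\even,Z)$ converges in distribution to $(B,W)$, which proves the claim.
\end{proof}

The assumption $a\le d/4$ is made for the sake of the next claim.

\begin{claim}\label{cl:tail}
Uniformly in $n$ and $x\ge1$, we have $\Prob(RQ\ge x)=O(x^{-36/35})$.
\end{claim}

\begin{proof}
For $y\in[0,1]$, let $D(y)=y\log\frac yp+(1-y)\log\frac{1-y}q$, and set $J=pN\,D(K/(pN))$. By Lemma~\ref{lem:hoeffding}, $\E[\e^{hK}]\le(q+p\e^h)^{pN}$ for all real $h$. So $K$ obeys the Chernoff bounds for $\mathrm{Bin}(pN,p)$: the quantity $\exp(-pN\,D(k/(pN)))$ bounds $\Prob(K\ge k)$ when $p^2N\le k\le pN$, and $\Prob(K\le k)$ when $0\le k\le p^2N$. Adding the two tails gives
\begin{equation}\label{eq:tail}
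\Prob(J\ge t)\le2\e^{-t}\qquad\text{for all }t\ge0.
\end{equation}

We bound $R$ and $Q$ in terms of $J$. From $D''\ge4$ and $\log z\le z-1$ we have the standard inequalities $2(y-p)^2\le D(y)\le(y-p)^2/(pq)$. The first gives $J\ge2\Delta^2/(pN)$. The second, together with $q\ge3/4$, then gives
\[
L=J+qN\,D\Big(p-\frac\Delta{qN}\Big)\le J+\frac{\Delta^2}{pq^2N}\le\Big(1+\frac1{2q^2}\Big)J\le\frac{17}9J.
\]
By Claim~\ref{cl:formula}, $R=O(\e^{17J/18})$, and $Q=O(1)$ if $(S,T)$ is balanced. If it is not balanced, then $J\ge p^3N/2\ge n/(2d^2)=\omega(d^2)$, so $Q=O(\e^{d^2})=O(\e^{J/36})$. In both cases $RQ=O(\e^{35J/36})$, and the claim follows from~\eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factors}]
By Claim~\ref{cl:tail}, the variables $RQ$ are uniformly integrable. Hence~\eqref{eq:second} and Claim~\ref{cl:limit} give
\[
\frac{\E[Y^2]}{\E[Y]^2}\to\sqrt2\,\E[B]\,\E\big[\e^{W^2/4}\big]=\sqrt2\cdot\frac12\cdot\sqrt2=1.\qedhere
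\]
\end{proof}

\section{Proof of Theorem~\ref{thm:sprinkle}}\label{sec:sprinkle}

\begin{proof}[Proof of Theorem~\ref{thm:sprinkle}]
Let $a=\min\{d_1,d_2-d_1\}$ and $b=d_2-a$. If $a\le d_2/4$, the result is Corollary~\ref{cor:step}. So assume that $a>d_2/4$; in particular, $a=\omega(1)$.

First note that, for distributions $\eta$ and $\eta'$ on $r$-regular graphs and for $1\le s\le d_2-r$ with $sn$ even,
\begin{equation}\label{eq:add}
\eta\approx\eta'\quad\text{implies}\quad\eta\oplus\mu_s\approx\eta'\oplus\mu_s.
\end{equation}
Indeed, by Corollary~\ref{cor:avoid}, up to an error $o(1)$ in total variation we can generate $\eta\oplus\mu_s$ by sampling from $\eta$ and adding a uniformly random $s$-factor of the complement. The same holds for $\eta'$, and applying one random operation to two distributions cannot increase their distance.

Write $a=a_0+a_1+\dots+a_{12}$, where $a_0=a/4+O(1)$, $a_i=a/16+O(1)$ for $i\ge1$, and every $a_in$ is even. For large $n$ we have $a_0\le b/3$ and $a_i\le a_0/3$ for $i\ge1$. Corollary~\ref{cor:step} allows us to add to a growing degree any amount up to a third of it. Applying it a bounded number of times, together with~\eqref{eq:add}, we get
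\[
\mu_a\approx\mu_{a_0}\oplus\mu_{a_1}\oplus\dots\oplus\mu_{a_{12}}\qquad\text{and}\qquad\mu_{d_2}\approx\mu_b\oplus\mu_{a_0}\oplus\mu_{a_1}\oplus\dots\oplus\mu_{a_{12}}.
\]
By~\eqref{eq:add}, we may add $\mu_b$ to both sides of the first relation. Comparing with the second gives $\mu_a\oplus\mu_b\approx\mu_{d_2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $z=\lfloor n^{1/7}/\log n\rfloor$, so that $d_1\le z$.

\smallskip\noindent\textbf{Case 1: $d_2\le2z$.}
We may assume that $d_1<d_2$. Let $(F,F')$ be a uniformly random pair of edge-disjoint regular graphs of degrees $d_1$ and $d_2-d_1$. By Corollary~\ref{cor:avoid}, $F$ can be coupled to equal $G_1\sim G(n,d_1)$ whp. By Theorem~\ref{thm:sprinkle}, $F\cup F'$ can be coupled to equal $G_2\sim G(n,d_2)$ whp. Composing these couplings, whp $G_1=F\subseteq F\cup F'=G_2$.

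\smallskip\noindent\textbf{Case 2: $d_2>2z$.}
Case~1 gives a coupling with $G(n,d_1)\subseteq G(n,z)$ whp, and Theorem~\ref{thm:gao} gives one with $G(n,z)\subseteq G(n,d_2)$ whp. Their composition is the required coupling.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The authors of~\cite{HLMPW25} asked for a version of Theorem~\ref{thm:main} for odd $n$. The argument of Case~1 works for all admissible $1\le d_1\le d_2$ with $d_2=\omega(1)$ and $d_2=o(n^{1/5})$, whatever the parity of $n$. In Case~2 one may replace Theorem~\ref{thm:gao} by the sandwich theorem~\cite[Theorem~1.1]{BIM25}. For fixed $\eps>0$ and $d=\omega(\log n)$, this couples $G(n,d)$ to lie whp between binomial random graphs with edge probabilities $(1-\eps)d/n$ and $\min\{1,(1+\eps)d/n\}$.

Given $d_1=o(n^{1/5})$, choose an even $z=o(n^{1/5})$ with $z\ge\max\{d_1,(\log n)^2\}$. If $d_2>2z$, the sandwich theorem with $\eps=1/3$ gives a coupling with $G(n,z)\subseteq G(n,d_2)$ whp. The two cases above therefore prove Conjecture~\ref{conj:mono} whenever $d_1=o(n^{1/5})$ and $d_2=\omega(1)$, for both even and odd $n$.

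Our method does not cover bounded $d_2$. There the number of factors is not concentrated~\cite{AH26}, so the coupling of Case~1 fails, and Conjecture~\ref{conj:mono} requires a different one.

\end{document}
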